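\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}_\infty}
\newcommand{\K}{K_\infty}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\sump}{\sideset{}{'}\sum}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sf}{Sf}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Teo}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\title{A short proof of the duality for special functions\\
of Drinfeld modules of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi$ be a Drinfeld module of any rank over a curve $X/\F_q$. Ferraro proved that a sum $\zeta_\phi$ over the period lattice is the universal dual Anderson eigenvector of $\phi$, that its dot products with the twists of the universal Anderson eigenvector $\omega_\phi$ are rational differential forms, and that the generating series of these forms is given by a formula in $\phi$ and its adjoint.

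We deduce the three statements, in their full generality, from one elementary identity about the roots of an additive polynomial. The estimates on truncated lattice sums used in the original proof are not needed, and Poonen's description of the kernel of the adjoint exponential is obtained as a consequence.
\end{abstract}

\section{Introduction}

Let $X/\F_q$ be a smooth, projective, geometrically irreducible curve, let $\infty$ be a closed point of any degree, and let $A$ be the ring of functions regular away from $\infty$. We write $K$ for the fraction field of $A$, $\K$ for its completion at $\infty$, $\C$ for a completed algebraic closure of $\K$, and $\tau$ for the $q$-th power map of $\C$.

A Drinfeld module $\phi:A\to\C[\tau]$ makes $\C$ into an $A$-module in two ways: an element $a$ can act by $\phi_a=\sum_i(\phi_a)_i\tau^i$, or by the adjoint $\phi_a^*=\sum_i\tau^{-i}(\phi_a)_i$. The duality result of Ferraro \cite{Fer25} describes the eigenvectors of these two actions in terms of the period lattice $\Lambda\subseteq\C$ of $\phi$, and computes a pairing between them. The purpose of this paper is to give a simpler proof of that result.

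\subsubsection*{Eigenvectors and dual eigenvectors.}

For $\psi\in\{\phi,\phi^*\}$ and a discrete $A$-module $M$, set
\[\Sf_\psi(M):=\{x\in\C\hot M\mid(\psi_a\otimes1)x=(1\otimes a)x\text{ for all }a\in A\},\]
where $\hot$ is the completed tensor product over $\F_q$. Following \cite{Fer25}, the elements of $\Sf_\phi(M)$ are called \emph{Anderson eigenvectors}, and those of $\Sf_{\phi^*}(M)$ \emph{dual Anderson eigenvectors}. For $M=A$ the former are the special functions of \cite{AT90,ANT17,GM21}. The exponential of $\phi$ provides a universal Anderson eigenvector $\omega_\phi\in\C\hot\Hom_A(\Lambda,\Omega)$, where $\Omega$ is the module of differentials of $A$ (Definition \ref{def omega}). The first theorem we reprove, \cite[Thm.~6.4]{Fer25}, is the dual statement. A prime on a sum means that the index $0$ is omitted.

\begin{Teo}[Thm.~\ref{teo zeta}, Prop.~\ref{prop Poonen}]\label{T1}
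The $A$-module $\Lambda$ represents $\Sf_{\phi^*}$, with universal object
\[\zeta_\phi:=-\sump_{\lambda\in\Lambda}\lambda^{-1}\otimes\lambda\in\C\hot\Lambda.\]
As a function on the Pontryagin dual of $\Lambda$, $\zeta_\phi$ is an isomorphism onto the kernel of the adjoint exponential, inverse to the map of Poonen \cite[Thm.~10]{Poo96}.
\end{Teo}

\subsubsection*{Pellarin's identity in arbitrary rank.}

Set $\omega_\phi^{(k)}:=(\tau^k\otimes1)\omega_\phi$. The evaluation map $\Lambda\times\Hom_A(\Lambda,\Omega)\to\Omega$ gives dot products $\zeta_\phi\cdot\omega_\phi^{(k)}\in\C\hot\Omega$, which residue duality allows us to regard as functions on $\K/A$. The next two statements are \cite[Thm.~7.18]{Fer25} and \cite[Thm.~7.3]{Fer25}.

\begin{Teo}[Lemma~\ref{lemma Phi}, Thm.~\ref{teo series}]\label{T2}
The maps $\phi$ and $\phi^*$ extend uniquely to ring homomorphisms $\Phi,\hat\Phi:\K\to\C(\!(\tau)\!)$ with continuous coefficients. For all $c\in\K$ the series $\Phi_c$ and $\hat\Phi_c$ have nonzero radius of convergence, and
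\[\sum_{k\in\Z}\bigl(\zeta_\phi\cdot\omega_\phi^{(k)}\bigr)(c)\,\tau^k=\Phi_c^*-\hat\Phi_c.\]
\end{Teo}

\begin{Teo}[Thm.~\ref{teo rational}]\label{T3}
Each $\zeta_\phi\cdot\omega_\phi^{(k)}$, with $k\in\Z$, is a rational differential form on $X_{\C}$. If $k>0$, it belongs to $\C\otimes\Omega$.
\end{Teo}

In rank $1$, rationality had been established by Pellarin \cite{Pel12} for the Carlitz module, by Green and Papanikolas \cite{GP18} for elliptic curves, and by Ferraro \cite{Fer22} for all curves with $\infty\in X(\F_q)$.

\subsubsection*{Reduction to torsion points.}

The proofs in \cite{Fer25} rest on two identities for lattice sums, Propositions 5.18 and 5.20 of that paper. They are obtained by choosing ordered bases of lattices, comparing the sequences of their norms, and estimating power sums over finite subspaces. Theorem \ref{T1} also uses Poonen's duality theorem, and Theorem \ref{T2} uses Theorem \ref{T1} together with an axiomatic characterization of the generating series.

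We look instead at the generating series at the points $c=1/a$, with $a\in A\setminus\{0\}$. There the sum over $\Lambda$ collapses to a finite sum over the roots of $\phi_a$. A linear recurrence shows that this finite sum is the difference between the two inverses of $\phi_a^*$, one expanded in powers of $\tau^{-1}$ and the other in powers of $\tau$ (Proposition \ref{prop key}). Theorem \ref{T2} follows because $K$ is dense in $\K$, and Theorem \ref{T3} is read from its coefficients. The series $\zeta_\phi$ is an eigenvector because both inverses commute with every $\phi_b^*$, and its universality comes from factoring $\phi_a^*$. We assume only the analytic uniformization of Drinfeld modules and residue duality on $X$.

\subsubsection*{Related work.}

The closest precedent for the first step is due to Hu, Yau, and Yu \cite{HYY26a,HYY26b}. In rank $1$ they express the values of the dot products at points of $K$ as traces over torsion points, and use this to compute differentials attached to the shtuka function. Formula \eqref{eq torsion} below is their formula in arbitrary rank.

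For $A=\F_q[\theta]$, Bassil and Papanikolas \cite{BP26}, extending \cite[Lemma~5.4.1]{ABP04}, prove a form of Theorem \ref{T2} for rigid analytic trivializations, and deduce identities for Gauss--Thakur sums that are closely related to Proposition \ref{prop key} for irreducible $a$. They use Ferraro's results to identify their functions with lattice sums. Our construction of $\hat\Phi$ is the one they give for $\F_q[\theta]$. Laurent series in the Frobenius are also the tool with which Gazda and Maurischat \cite{GM25} pair motives and dual motives.

The duality between the roots of an additive polynomial and those of its adjoint is classical \cite{Ore33,Poo96,Elk99,FM25}, and Lemma \ref{lemma finite} can be viewed as a generating series form of it. The density of the torsion in the kernel of the adjoint exponential, which we recover in Section \ref{sec zeta}, is \cite[Prop.~20]{Poo96}. The formalism of Section \ref{sec duality} and the recursion in the proof of Theorem \ref{teo rational} come from \cite{Fer25}; we include their proofs, so that no result of that paper is assumed. What we believe to be new is the derivation of all three theorems from the finite identity.

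\section{Exponentials and Pontryagin duality}\label{sec duality}

\subsection{Basic statements about exponentials}

The facts in this subsection can be found in \cite[Ch.~2 and 4]{Goss}. Let $W\subseteq\C$ be an $\F_q$-subspace with finitely many elements in each ball. The product $\exp_W(z):=z\prod_{w\in W\setminus\{0\}}(1-z/w)$ is the only entire function which has simple zeros on $W$, no other zeros, and derivative $1$ at the origin. It is $\F_q$-linear, so its derivative is identically $1$, and logarithmic differentiation gives
\begin{equation}\label{eq cot}
\frac1{\exp_W(z)}=\sum_{w\in W}\frac1{z+w}\qquad\text{for }z\notin W.
\end{equation}

We write $|c|=q^{\deg c}$ for $c\in\K^\times$, normalized by $\deg a=\dim_{\F_q}A/aA$ for $a\in A\setminus\{0\}$. From now on $\phi$ is a Drinfeld module of rank $r\geq1$; thus $\phi_a$ has constant term $a$ and degree $r\deg a$ in $\tau$. Its period lattice $\Lambda$ is a projective $A$-module of rank $r$ with finitely many elements in each ball, and $\K\Lambda/\Lambda\cong(\K/A)\otimes_A\Lambda$ is compact. The exponential $\exp:=\exp_\Lambda=\sum_{i\geq0}e_i\tau^i$ is open and surjective, and $\exp(az)=\phi_a(\exp(z))$. In particular, for $a\neq0$ we have an isomorphism
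\begin{equation}\label{eq unif}
\Lambda/a\Lambda\xrightarrow{\ \sim\ }\ker\phi_a,\qquad\lambda\mapsto\exp(\lambda/a).
\end{equation}

\subsection{Eigenvectors as continuous functions}

Let $M$ be a discrete $A$-module with $\F_q$-basis $(m_i)_{i\in I}$. The space $\C\hot M$ consists of the sums $\sum_ic_i\otimes m_i$ with $c_i\to0$, with the sup norm. The Pontryagin dual $\hat M:=\Hom_{\F_q}(M,\F_q)\cong\F_q^I$ is a compact $A$-module, with $(a\chi)(m)=\chi(am)$. A continuous linear form on $\hat M$ involves finitely many coordinates, so it is the evaluation at an element of $M$. Hence transposition identifies $\Hom_A(N,M)$ with the continuous $A$-linear maps $\hat M\to\hat N$.

We regard $x\in\C\hot M$ as the function $\chi\mapsto(1\otimes\chi)x$. This identifies $\C\hot M$ with the space of continuous $\F_q$-linear maps $\hat M\to\C$: the coordinate forms $m_i^*$ tend to $0$ and span a dense subspace of $\hat M$, so an inverse is given by $f\mapsto\sum_if(m_i^*)\otimes m_i$. The subspace $\C\otimes M$ corresponds to the maps with finite image. If $\C^\psi$ denotes $\C$ with $A$ acting through $\psi\in\{\phi,\phi^*\}$, then $\Sf_\psi(M)$ corresponds to the $A$-linear maps $\hat M\to\C^\psi$.

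\begin{lemma}\label{lemma universal}
Suppose that $u\in\Sf_\psi(N)$ is injective on $\hat N$, and that its image contains all compact $A$-submodules of $\C^\psi$. Then $N$ represents $\Sf_\psi$, with universal object $u$.
\end{lemma}
\begin{proof}
By compactness, $u$ is a homeomorphism onto its image, and this image contains that of any $x\in\Sf_\psi(M)$. The map $u^{-1}\circ x:\hat M\to\hat N$ is the transpose of a unique $l\in\Hom_A(N,M)$. In other words, $x=(1\otimes l)u$ for a unique $l$.
\end{proof}

\subsection{The universal Anderson eigenvector}

Residue duality (see for instance \cite[Thm.~8]{Poo96}) states that the residue at $\infty$ defines a pairing $\langle\ ,\ \rangle:\K/A\times\Omega\to\F_q$ which identifies $\K/A$ with $\hat\Omega$ as a topological $A$-module. Since $\Lambda$ is projective of finite rank, the dual of $\Hom_A(\Lambda,\Omega)$ is then $\K\Lambda/\Lambda$, where the class of $c\lambda$ is the linear form $f\mapsto\langle c,f(\lambda)\rangle$.

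\begin{Def}\label{def omega}
We denote by $\omega_\phi\in\C\hot\Hom_A(\Lambda,\Omega)$ the injective $A$-linear map $\K\Lambda/\Lambda\to\C^\phi$ induced by $\exp$.
\end{Def}

\begin{oss}
This is the universal object of $\Sf_\phi$, as in \cite[\S3]{Fer25}. Indeed, setting $\rho(\exp(z)):=\operatorname{dist}(z,\K\Lambda)$ defines a continuous function on $\C$ with $\rho\circ\phi_a=|a|\rho$. On a compact submodule of $\C^\phi$ it is bounded, hence zero. As $\K\Lambda$ is closed, Lemma \ref{lemma universal} applies.
\end{oss}

\section{An identity between bilateral series}\label{sec identity}

In this section we prove the identity from which the three theorems are deduced.

\subsection{The two inverses of an adjoint polynomial}

The space $\C[\![\tau,\tau^{-1}]\!]$ of all series $s=\sum_{k\in\Z}(s)_k\tau^k$ is a bimodule over $\C[\tau,\tau^{-1}]$, where $\tau x=x^q\tau$. It contains the skew fields $\C(\!(\tau)\!)$ and $\C(\!(\tau^{-1})\!)$, and the adjoint $s^*:=\sum_k\tau^{-k}(s)_k$ is an anti-isomorphism between them. A nonzero $Q\in\C[\tau,\tau^{-1}]$ therefore has two inverses, which we denote by
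\[Q_+^{-1}\in\C(\!(\tau)\!)\qquad\text{and}\qquad Q_-^{-1}\in\C(\!(\tau^{-1})\!).\]
For $x,y\in\C$ we set
\[[x,y]:=\sum_{k\in\Z}xy^{q^k}\tau^k.\]
This symbol is $\F_q$-bilinear. For all $P\in\C[\tau,\tau^{-1}]$ it satisfies
\begin{equation}\label{eq rules}
P\,[x,y]=[P(x),y],\qquad[x,y]\,P^*=[x,P(y)],
\end{equation}
as one sees for a monomial $P$ by shifting the index $k$.

\begin{lemma}\label{lemma finite}
Let $P=p_0+\dots+p_d\tau^d\in\C[\tau]$, with $p_0p_d\neq0$. Then
\[(P^*)_-^{-1}-(P^*)_+^{-1}=-\sump_{v\in\ker P}\Bigl[\frac1{p_0v},v\Bigr].\]
\end{lemma}
\begin{proof}
Both sides are solutions of $sP^*=0$, the right hand side because of \eqref{eq rules}. This equation is the recurrence
\[\sum_{i=0}^dp_i^{q^k}(s)_{k+i}=0\qquad\text{for all }k\in\Z,\]
whose extreme coefficients are nonzero. So it suffices to compare the coefficients of $\tau^k$ for $0\leq k<d$, and we may assume $d\geq1$.

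On the left they are $p_0^{-1},0,\dots,0$, because $(P^*)_-^{-1}\in p_0^{-1}+\C[\![\tau^{-1}]\!]\tau^{-1}$ and $(P^*)_+^{-1}\in\C[\![\tau]\!]\tau^d$. On the right they are $-p_0^{-1}\sum'_vv^{q^k-1}$. For $k=0$ this equals $-p_0^{-1}(q^d-1)=p_0^{-1}$. For $0<k<d$, the sum $\sum'_vv^{q^k-1}$ is the coefficient of $z^{-q^k}$ in the expansion at infinity of
\[\sum_{v\in\ker P}\frac1{z-v}=\frac{p_0}{P(z)},\]
and it vanishes because this expansion begins with $z^{-q^d}$.
\end{proof}

\subsection{Application to the period lattice}

\begin{Def}
For $c\in\K$ we set $\displaystyle S_c:=-\sump_{\lambda\in\Lambda}[\lambda^{-1},\exp(c\lambda)]$, summing coefficientwise.
\end{Def}

The values $\exp(c\lambda)$ lie in the compact set $\exp(\K\Lambda)$, and $\lambda^{-1}\to0$. Hence the series defining $(S_c)_k$ converges uniformly in $c$, to a continuous function. By \eqref{eq rules},
\begin{equation}\label{eq right}
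S_c\,\phi_b^*=S_{bc}\qquad\text{for all }b\in A.
\end{equation}

\begin{prop}\label{prop key}
For all $a\in A\setminus\{0\}$ we have $S_{1/a}=(\phi_a^*)_-^{-1}-(\phi_a^*)_+^{-1}$.
\end{prop}
\begin{proof}
Group the terms of $S_{1/a}$ according to the value $v=\exp(\lambda/a)\in\ker\phi_a$; by \eqref{eq unif}, the groups are the classes modulo $a\Lambda$. The terms with $v=0$ vanish. On a class $\lambda_0+a\Lambda$ with $v\neq0$, formula \eqref{eq cot} gives
\[\sum_{\mu\in\Lambda}\frac1{\lambda_0+a\mu}=\frac1{a\exp(\lambda_0/a)}=\frac1{av}.\]
Therefore
\begin{equation}\label{eq torsion}
S_{1/a}=-\sump_{v\in\ker\phi_a}\Bigl[\frac1{av},v\Bigr],
\end{equation}
and we conclude by Lemma \ref{lemma finite} with $P=\phi_a$.
\end{proof}

\section{Universality of the lattice sum}\label{sec zeta}

In this section we prove Theorem \ref{T1}. Section \ref{sec pairing} does not depend on it.

\subsection{Representability of the functor of dual eigenvectors}

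As a continuous function on $\hat\Lambda$, the series $\zeta_\phi$ is given by $\zeta_\phi(\chi)=-\sum'_{\lambda}\chi(\lambda)/\lambda$. For $a\in A\setminus\{0\}$, we denote by $\hat\Lambda[a]$ the $a$-torsion of $\hat\Lambda$, which is the dual of $\Lambda/a\Lambda$.

\begin{teo}\label{teo zeta}
The map $\zeta_\phi:\hat\Lambda\to\C^{\phi^*}$ is $A$-linear and injective, and its image is the set of all $x\in\C$ whose orbit $\{\phi_a^*(x)\}_{a\in A}$ is bounded. Consequently, $\Lambda$ represents $\Sf_{\phi^*}$, with universal object $\zeta_\phi$.
\end{teo}
\begin{proof}
\emph{Linearity.} Fix $a\neq0$ and an $\F_q$-basis $v_1,\dots,v_d$ of $\ker\phi_a$, and write $\exp(\lambda/a)=\sum_i\chi_i(\lambda)v_i$. By \eqref{eq unif}, the $\chi_i$ form a basis of $\hat\Lambda[a]$. For $b\in A$, bilinearity gives
\[S_{b/a}=\sum_i[\zeta_\phi(b\chi_i),v_i].\]
The polynomial $\phi_b^*$ commutes with $\phi_a^*$, hence with both of its inverses, hence with $S_{1/a}$ by Proposition \ref{prop key}. Using \eqref{eq rules} and \eqref{eq right}, we get
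\[\sum_i[\phi_b^*(\zeta_\phi(\chi_i)),v_i]=\phi_b^*S_{1/a}=S_{1/a}\phi_b^*=\sum_i[\zeta_\phi(b\chi_i),v_i].\]
The Moore matrix $(v_i^{q^k})_{1\leq i\leq d,\,0\leq k<d}$ is invertible, since a nonzero polynomial of degree less than $q^d$ cannot vanish on $\ker\phi_a$. Comparing the coefficients of $\tau^0,\dots,\tau^{d-1}$, we find that $\phi_b^*(\zeta_\phi(\chi))=\zeta_\phi(b\chi)$ for each $\chi=\chi_i$, and so for all $\chi\in\hat\Lambda[a]$. Any finite subspace of $\Lambda$ injects into $\Lambda/a\Lambda$ when $|a|$ is large, so $\bigcup_a\hat\Lambda[a]$ is dense in $\hat\Lambda$. By continuity, the equality holds for all $\chi$.

\emph{Injectivity.} Let $\chi\neq0$, set $W:=\ker\chi$, and choose $\lambda_0\in\Lambda$ with $\chi(\lambda_0)=1$. Each element of $\Lambda\setminus W$ is uniquely of the form $u(\lambda_0+w)$ with $u\in\F_q^\times$ and $w\in W$. By \eqref{eq cot},
\begin{equation}\label{eq value}
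\zeta_\phi(\chi)=-(q-1)\sum_{w\in W}\frac1{\lambda_0+w}=\frac1{\exp_W(\lambda_0)}\neq0.
\end{equation}

\emph{Image.} The image is a compact submodule, so its points have bounded orbits. Conversely, let $a\neq0$ and $d:=r\deg a$. The function $(\phi_a^*(x)/a)^{q^d}$ is a monic polynomial of degree $q^d$ in $x$. By the first two steps it has the $q^d$ distinct roots $\zeta_\phi(\chi)$, for $\chi\in\hat\Lambda[a]$, so
\[\prod_{\chi\in\hat\Lambda[a]}\bigl(x-\zeta_\phi(\chi)\bigr)=\left(\frac{\phi_a^*(x)}a\right)^{q^d}.\]
At least one factor on the left has norm at most $|\phi_a^*(x)|/|a|$. If the orbit of $x$ is bounded, this number tends to $0$ as $|a|\to\infty$, so $x$ belongs to the closed set $\zeta_\phi(\hat\Lambda)$.

The last assertion follows from Lemma \ref{lemma universal}.
\end{proof}

\subsection{Link with Poonen duality}

Since $\exp$ is entire, $|e_i|^{q^{-i}}\to0$, so the adjoint exponential $\exp^*(x)=\sum_{i\geq0}(e_ix)^{q^{-i}}$ converges for all $x\in\C$. Poonen's map sends $\beta\in\ker\exp^*$ to the restriction to $\Lambda$ of the series $g_\beta:=(1-\tau)^{-1}\beta\exp\in\C[\![\tau]\!]$.

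\begin{prop}\label{prop Poonen}
The image of $\zeta_\phi$ is $\ker\exp^*$. If $\beta=\zeta_\phi(\chi)$, then $g_\beta$ is entire and $g_\beta|_\Lambda=\chi$.
\end{prop}
\begin{proof}
With $B:=\max_i|e_i|^{q^{-i}}$ we have $|\exp^*(x)-x|\leq B\max(1,|x|)^{1/q}$. Thus a subset of $\C$ is bounded if and only if its image under $\exp^*$ is bounded. The adjoint of the functional equation of $\exp$ reads $\exp^*(\phi_a^*(x))=a\exp^*(x)$, so the orbit of $x$ is bounded exactly when $\exp^*(x)=0$. The first claim now follows from Theorem \ref{teo zeta}.

The second claim is clear for $\chi=0$. Otherwise, in the notation of \eqref{eq value}, the entire function $g:=\beta\exp_W$ has kernel $W$ and sends $\lambda_0$ to $1$. Hence $g|_\Lambda=\chi$, and the zero set of $g-g^q$ is $g^{-1}(\F_q)=\Lambda$. Since $g-g^q$ has constant derivative $\beta$, it equals $\beta\exp$, that is, $g=g_\beta$.
\end{proof}

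\section{Pairing between the two universal eigenvectors}\label{sec pairing}

In this section we prove Theorems \ref{T2} and \ref{T3}.

\subsection{The generating series of the dot products}

The dot product $(\C\hot\Lambda)\times(\C\hot\Hom_A(\Lambda,\Omega))\to\C\hot\Omega$ is the continuous $\C$-bilinear extension of $(\lambda,f)\mapsto f(\lambda)$. Since the linear form $f\mapsto\langle c,f(\lambda)\rangle$ is the class of $c\lambda$, the value of $(1\otimes\lambda)\cdot\omega_\phi^{(k)}$ at $c\in\K$ is $\exp(c\lambda)^{q^k}$. Multiplying by $-\lambda^{-1}$ and summing, we obtain
\begin{equation}\label{eq dot}
\bigl(\zeta_\phi\cdot\omega_\phi^{(k)}\bigr)(c)=-\sump_{\lambda\in\Lambda}\frac{\exp(c\lambda)^{q^k}}\lambda=(S_c)_k.
\end{equation}

\begin{lemma}\label{lemma Phi}
There are unique ring homomorphisms $\Phi,\hat\Phi:\K\to\C(\!(\tau)\!)$ which extend $\phi$ and $\phi^*$ respectively and whose coefficients are continuous functions $\K\to\C$. They satisfy $\Phi_c\in\C[\![\tau]\!]$ and $\ord_\tau\hat\Phi_c=-r\deg c$ for all $c\neq0$.
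\end{lemma}
\begin{proof}
An injective homomorphism from $A$ to a skew field extends in exactly one way to $K$, and $K$ is dense in $\K$; this proves uniqueness. For $\Phi$ we take $\Phi_c:=\exp\circ\,c\circ\exp^{-1}\in\C[\![\tau]\!]$, whose coefficients are polynomials in $c$.

Since $\ord_\tau\phi_a^*=-r\deg a$, the extension $\hat\Phi$ of $\phi^*$ to $K$ satisfies $\ord_\tau\hat\Phi_c=-r\deg c$. As $\C(\!(\tau)\!)$ is complete for the valuation $\ord_\tau$, it extends to a ring homomorphism on $\K$ with the same property. In particular, its coefficients are locally constant.
\end{proof}

\begin{teo}\label{teo series}
For all $c\in\K$ we have, in $\C[\![\tau,\tau^{-1}]\!]$,
\[\sum_{k\in\Z}\bigl(\zeta_\phi\cdot\omega_\phi^{(k)}\bigr)(c)\,\tau^k=\Phi_c^*-\hat\Phi_c.\]
Moreover, $\Phi_c$ and $\hat\Phi_c$ have nonzero radius of convergence.
\end{teo}
\begin{proof}
By \eqref{eq dot}, the left hand side is $S_c$. If $c=b/a$ with $a,b\in A$, then \eqref{eq right} and Proposition \ref{prop key} give
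\[S_c=S_{1/a}\,\phi_b^*=(\phi_a^*)_-^{-1}\phi_b^*-(\phi_a^*)_+^{-1}\phi_b^*=(\phi_b\Phi_{1/a})^*-\hat\Phi_{1/a}\phi_b^*=\Phi_c^*-\hat\Phi_c.\]
The coefficients of both sides are continuous in $c$, so the identity extends from $K$ to $\K$.

Let $R$ bound the norms of the elements of $\exp(\K\Lambda)$ and of the inverses of the nonzero periods. By \eqref{eq dot}, $|(S_c)_k|\leq R^{1+q^k}$ for all $k\in\Z$. For $k\gg0$ the identity gives $(\hat\Phi_c)_k=-(S_c)_k$ and $(\Phi_c)_k=(S_c)_{-k}^{q^k}$. Both have norm at most $R^{1+q^k}$, so both series converge for $|z|<R^{-1}$.
\end{proof}

\subsection{Rationality of the dot products}

An element $h\in\C\hot\Omega$ is a rational differential form on $X_{\C}$ when $fh\in\C\otimes\Omega$ for some nonzero element $f$ of the integral domain $\C\otimes A$.

\begin{teo}\label{teo rational}
The form $h_k:=\zeta_\phi\cdot\omega_\phi^{(k)}$ belongs to $\C\otimes\Omega$ for all $k>0$, and is rational for all $k\in\Z$.
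\end{teo}
\begin{proof}
If $k>0$, Theorem \ref{teo series} gives $h_k(c)=-(\hat\Phi_c)_k$. Thus $h_k$ is locally constant on the compact group $\K/A$, so it has finite image and belongs to $\C\otimes\Omega$.

Now fix $a\in A\setminus\F_q$. The coefficient of $\tau^k$ in the identity $S_{ac}=S_c\phi_a^*$ gives
\[(1\otimes a-a^{q^k}\otimes1)\,h_k=\sum_{i=1}^{r\deg a}\bigl((\phi_a)_i^{q^k}\otimes1\bigr)h_{k+i}.\]
The factor on the left is a nonzero element of $\C\otimes A$, so every $h_k$ is rational by descending induction on $k$.
\end{proof}

\begin{oss}
The two identities which are the starting point of \cite{Fer25} are now corollaries. Proposition 5.18 of that paper, $\beta=-\sum'_\lambda g_\beta(\lambda)/\lambda$ for $\beta\in\ker\exp^*$, is contained in Proposition \ref{prop Poonen}. Proposition 5.20 amounts to the equality $\sum'_\lambda\exp(c\lambda)\lambda^{-q^k}=-(\Phi_c)_k$ for $k>r\deg c$. It follows by taking the coefficient of $\tau^{-k}$ in Theorem \ref{teo series}, because $(\hat\Phi_c)_{-k}=0$ in this range.
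\end{oss}

\end{document}
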